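# Homogenization of Maxwell's equations in random media with conducting sheets and unbounded contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove almost sure homogenization of the time-harmonic Maxwell equations in dissipative, stationary ergodic media that contain conducting sheets. No upper bound or upper moment condition is imposed on the permittivity, the permeability, the surface conductivity or the density of the sheets. The sheets may intersect and have edges, and their geometry obeys no uniform bounds. The bulk coefficients may also approach zero, provided that their reciprocals have finite mean and light has finite speed on large scales. The limit is always a local Maxwell system. Its tensors come from static cell problems and may be infinite in some directions. They are finite if the medium has a finite range of dependence. The proof turns the sliding argument of Maier, Margetis and Mellet for periodic stacks into a complete family of stationary test currents.

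## 1. Introduction

Composites loaded with graphene flakes, foils or coated grains are rarely periodic. Their sheets cross, end and cluster, and their conductivities can spread over many orders of magnitude. Such materials are usually modeled by an effective permittivity computed from a static problem.

The validity of this model is not obvious. Contrast that grows as the microstructure shrinks is a standard way to leave the static regime, for example to produce artificial magnetism [10]. A random medium with unbounded coefficients contains ever stronger elements in ever larger samples. One may therefore ask whether it has an effective description at all, and whether that description is still Maxwell's system. To our knowledge, the existing results for Maxwell's equations in a fixed random medium require bounded coefficients and allow no sheets.

In this paper, we answer both questions affirmatively, with no upper moment condition.

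- We formulate the problem for an arbitrary stationary collection of Lipschitz sheets and construct the effective tensors (Theorems 2.2 and 2.3).
- We prove almost sure convergence, together with a corrector result in the energy norm (Theorem 2.4).
- We show that a finite range of dependence makes the effective tensors finite, however heavy the upper tails are (Proposition 2.5).
- We extend the result from sheets to arbitrary singular measures (Appendix B).

The time dependence is $e^{-i\omega t}$, with $\omega\in\mathbb C\setminus\{0\}$.

### 1.1. Problem formulation

Let $(\Xi,\mathcal F,\mathbb P)$ be a standard probability space with a measurable, measure-preserving, ergodic action $(\tau_y)_{y\in\mathbb R^3}$. A jointly measurable field is *stationary* if $f(\tau_x\xi,y)=f(\xi,x+y)$. Stationary sets and measures are defined analogously. We usually omit $\xi$. For a stationary measure $\lambda$ we write
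$$\langle\lambda\rangle=\mathbb E\,\lambda([0,1)^3),\qquad \lambda^d(G)=d^3\lambda(G/d).$$

A *patch* is the image under a rigid motion of a graph $\{(y',g(y')):|y'|<r\}$, with $g$ Lipschitz. A *sheet* is a surface covered by countably many relatively open patches. The medium contains a stationary countable collection of sheets, whose patches can be enumerated measurably in $\xi$. Their union is $\Sigma$, and $\mathrm do$ is the area measure on $\Sigma$.

The permittivity $\varepsilon$, the permeability $\mu$ and the surface conductivity $\sigma$ are stationary complex scalars. We require that, in each realization,

- $|\varepsilon|\,\mathrm dy+|\sigma|\,\mathrm do$ is locally finite;
- $\varepsilon^{-1}$, $\mu$ and $\mu^{-1}$ are locally bounded;
- $|\sigma|^{-1}$ is integrable on each patch.

None of these conditions is uniform in space or in $\xi$.

Let $\Omega$ be a bounded Lipschitz domain and $\Sigma^d=d\Sigma$. We consider
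$$
\begin{cases}
\nabla\times E^d=i\omega\mu(x/d)H^d,\\
\nabla\times H^d=-i\omega\varepsilon(x/d)E^d+d\,\sigma(x/d)E^d_T\,\delta_{\Sigma^d}+J_a
\end{cases}
\quad\text{in }\Omega, \tag{1.1}
$$
with $\nu\times E^d=0$ on $\partial\Omega$. The subscript $T$ denotes the tangential part.

### 1.2. Main result

Let $D_E\subset\mathbb C^3$ consist of the means of all stationary curl-free fields with finite electric energy per unit volume. Define $D_H$ likewise with the magnetic energy, and let $P_E,P_H$ be the orthogonal projections onto these subspaces. We show that $(E^d,H^d)$ converges almost surely to a deterministic pair $(\mathcal E,\mathcal H)$, with values in $D_E\times D_H$, which solves
$$
P_H\nabla\times\mathcal E=i\omega\mu^{\rm eff}\mathcal H,\qquad
P_E\nabla\times\mathcal H=-i\omega\varepsilon^{\rm eff}\mathcal E+P_EJ_a. \tag{1.2}
$$
For $u,u'\in D_E$, the effective permittivity is given by
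$$
\varepsilon^{\rm eff}u\cdot\bar u'=\langle\varepsilon\,e_u\cdot\bar e_{u'}\,\mathrm dy\rangle-\frac1{i\omega}\langle\sigma\,(e_u)_T\cdot(\bar e_{u'})_T\,\mathrm do\rangle,
$$
where $e_u$ is the static field with mean $u$. In directions orthogonal to $D_E$, the limit medium is a perfect conductor.

### 1.3. Novelty and application

The starting point is an idea of Maier, Margetis and Mellet [1]. To find the limit of the currents on a periodic stack, they translate the sheets and differentiate with respect to the displacement. After an integration by parts, the derivative involves only the field and its curl. Surface averages can thus be compared with bulk averages.

We apply this operation to one patch at a time and read the outcome as a *closed current loop*: a current on the patch, together with a return current in the bulk, is the curl of a bounded field. We keep each loop only on an event where its energy is bounded, and superpose its translates. The resulting stationary currents characterize the static fields completely. No uniform control of the geometry is needed.

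A second observation removes the upper moment conditions. We localize the static field itself instead of its potential. The cutoff error then enters only through the curl, where it is controlled by the local speed of light. Its average is identified by a determinant identity.

### 1.4. On past works

The closest work is [1]. It treats periodic stacks with bounded coefficients and Lipschitz surface conductivity. It also allows slow variation of the coefficients and uses an impedance boundary condition, which we do not consider. Periodic inclusions with interfacial currents are treated in [2], periodic bulk media in [3], and Maxwell's system posed on periodic singular structures in [9]. Scale-dependent contrast or geometry is studied in [10, 11].

For Maxwell's equations with bounded random coefficients, see [5, 6, 7]. Our theorem appears to be new even when $\Sigma$ is empty.

Scalar equations with unbounded random coefficients are usually treated under a first moment condition [8, 13], or under conditions on the geometry of stiff inclusions [14]. The nearest scalar analogue of our result concerns conductances bounded only from above [12].

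Several tools are borrowed. Two-scale convergence along a fixed realization is due to Zhikov and Piatnitski [8], and oscillating test fields to Murat and Tartar [15]. Cutoffs adapted to the propagation speed are familiar from the theory of hyperbolic operators; compare [16]. Lemma 4.2 is a version of the variational description of first-passage time constants; compare [17]. Truncation of correctors, used in Lemma 4.5, is a standard device in degenerate homogenization.

### 1.5. Outline

Section 2 contains the weak formulation and the theorems. Section 3 proves well-posedness, and Section 4 proves convergence. Section 5 discusses consequences and limitations. Appendix A collects the ergodic tools, and Appendix B treats general measures.

## 2. Homogenization of random structures

### 2.1. Weak formulation

Set $a=-i\omega\varepsilon$ and $z=-i\omega\mu$, and introduce the stationary complex measures
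$$A=a\,\mathrm dy+\sigma\,\mathrm do,\qquad Z=z\,\mathrm dy.$$
Their total variations are $|A|$ and $|Z|$. For a stationary field $f$, write $f^d(x)=f(x/d)$.

Since $\Sigma$ has zero volume, one function in $L^2_{\rm loc}(|A|)$ can record both a bulk field and a tangential field on $\Sigma$. We use this convention for electric fields. A curl always refers to the bulk part, and a continuous field is given its tangential part on $\Sigma$.

The weak form of (1.1) asks for $E^d$ in the space $X^d$ defined below, and for $H^d$, such that
$$\nabla\times E^d=-z^dH^d, \tag{2.1}$$
$$
\int_\Omega H^d\cdot\nabla\times\bar\Psi\,\mathrm dx=\int_\Omega E^d\cdot\bar\Psi\,\mathrm dA^d+\int_\Omega J_a\cdot\bar\Psi\,\mathrm dx\qquad\forall\,\Psi\in X^d. \tag{2.2}
$$

### 2.2. Function spaces

We first record the sliding argument of [1] for a single patch $S$. Work in the coordinates of $S$, and let $b_1,b_2,b_3$ be the standard basis. Let $F(y')\in\mathbb R^2$ be bounded, with bounded divergence and compact support in $\{|y'|<r\}$. Put $\mathbf F=(F,F\cdot\nabla g)$ and $t=y_3-g(y')$, and define
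$$
K=\frac{\mathbf F}{\sqrt{1+|\nabla g|^2}},\qquad
B=1_{\{0<t<1\}}\big(\mathbf F+(1-t)(\operatorname{div}F)b_3\big),\qquad
N=-1_{\{0<t<1\}}(1-t)\,b_3\times\mathbf F .
$$

**Lemma 2.1.** *Every locally Lipschitz field $\Psi$ satisfies*
$$
\int_S\Psi\cdot K\,\mathrm do=\int\Psi\cdot B\,\mathrm dy+\int(\nabla\times\Psi)\cdot N\,\mathrm dy. \tag{2.3}
$$

*Proof.* By mollification we may assume that $\Psi$ is smooth. Set
$$\alpha(t)=\int\Psi(y',g(y')+t)\cdot\mathbf F(y')\,\mathrm dy'.$$
We have $\partial_3\Psi=(\nabla\times\Psi)\times b_3+\nabla\Psi_3$. Moreover, $\mathbf F\cdot\nabla\Psi_3=F\cdot\nabla_{y'}[\Psi_3(y',g(y')+t)]$. An integration by parts gives
$$\alpha'(t)=\int\big[(\nabla\times\Psi)\cdot(b_3\times\mathbf F)-\Psi_3\operatorname{div}F\big](y',g(y')+t)\,\mathrm dy'.$$
Now use $\alpha(0)=\int_0^1\alpha\,\mathrm dt-\int_0^1(1-t)\alpha'\,\mathrm dt$. ∎

The right-hand side of (2.3) is continuous on $H_{\rm loc}(\operatorname{curl})$. It therefore represents the usual tangential trace, tested against $K$.

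We call $\Psi\in L^2_{\rm loc}(|A|)$ *admissible* if its curl is locally square integrable and its values on every sheet are its tangential trace. Equivalently, (2.3) holds for every patch and every $F$. This notion does not depend on the patches used to cover a sheet, and it is compatible with translations and dilations. It has two further properties.

**(P1)** Admissibility is preserved under local convergence in $L^2(|A|)$ with curls converging in $L^2_{\rm loc}$. Indeed, the surface integral in (2.3) converges because $|\sigma|^{-1}\in L^1(S)$.

**(P2)** Admissibility is preserved under multiplication by a Lipschitz function $\eta$. To see this, denote the right-hand side of (2.3) by $\ell_F(\Psi)$. For smooth $\Psi$, Lemma 2.1 gives $\ell_F(\eta\Psi)=\ell_{\eta|_SF}(\Psi)$. This identity extends to $H_{\rm loc}(\operatorname{curl})$ by density.

The space $X^d$ consists of those $E\in L^2(\Omega,|A^d|)\cap H_0(\operatorname{curl};\Omega)$ for which $\eta E$ is admissible in the scaled medium for all $\eta\in C_c^\infty(\Omega)$.

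Let $\mathsf E$ and $\mathsf H$ be the Hilbert spaces of stationary electric and magnetic fields with finite norms
$$\|e\|_{\mathsf E}^2=\langle|e|^2|A|\rangle,\qquad \|h\|_{\mathsf H}^2=\langle|h|^2|Z|\rangle .$$
The *static fields* are
$$
\mathcal V=\{e\in\mathsf E:\ e\text{ is admissible and curl-free a.s.}\},\qquad
\mathcal W=\{h\in\mathsf H:\ h\text{ is curl-free a.s.}\}.
$$
Norm convergence implies almost sure local convergence along a subsequence. Hence both subspaces are closed, by (P1).

### 2.3. Main theorems

**Assumptions.**

**(A1)** There are $\theta\in\mathbb R$ and $\gamma>0$ such that every value $\zeta$ of $a$, $\sigma$ or $\bar z$ satisfies $\operatorname{Re}(e^{i\theta}\zeta)\ge\gamma|\zeta|$.

**(A2)** $\mathbb E(|\varepsilon|^{-1}+|\mu|^{-1})<\infty$.

**(A3)** There is a stationary field $n$, continuous in $y$, with $0\le n\le\min(1,|\varepsilon\mu|^{1/2})$ almost everywhere and with the following property. The travel time $T(x,y)=\inf\int n\,\mathrm ds$, where the infimum is over paths from $x$ to $y$, satisfies
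$$\mathfrak t(v):=\lim_{R\to\infty}R^{-1}\,\mathbb E\,T(0,Rv)>0\qquad\text{for all }v\ne0.$$

The limit in (A3) exists by subadditivity. **If $|\varepsilon|$ and $|\mu|$ are bounded below by a positive constant, then (A2) and (A3) hold automatically.**

Assumption (A1) restricts only phases. For $\omega,\mu>0$, it holds if $\operatorname{Im}\varepsilon\ge\kappa|\varepsilon|$ and $-\pi/2+\kappa\le\arg\sigma\le\pi/2$ for some $\kappa>0$. This includes lossless plasmonic sheets. It also holds for positive $\varepsilon,\mu,\sigma$ whenever $\operatorname{Im}\omega>0$.

**Theorem 2.2.** *Under (A1), problem (2.1)–(2.2) has a unique solution for every $\xi$, $d>0$ and $J_a\in L^2(\Omega)$.*

By (A2), the bulk mean $\mathbb Ee$ is a bounded linear function on $\mathsf E$, and likewise on $\mathsf H$. Set $D_E=\{\mathbb Ee:e\in\mathcal V\}$ and $D_H=\{\mathbb Eh:h\in\mathcal W\}$. For $u\in D_E$, the *cell problem* is
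$$
e_u\in\mathcal V,\qquad \mathbb Ee_u=u,\qquad
\langle e_u\cdot\bar e'A\rangle=0\quad\text{for all }e'\in\mathcal V\text{ with }\mathbb Ee'=0. \tag{2.4}
$$
For $v\in D_H$, define $h_v$ in the same way with $\mathcal W$ and $Z$. The effective tensors act on $D_E$ and $D_H$ and are defined by
$$
-i\omega\varepsilon^{\rm eff}u\cdot\overline{\mathbb Ee'}=\langle e_u\cdot\bar e'A\rangle,\qquad
-i\omega\mu^{\rm eff}v\cdot\overline{\mathbb Eh'}=\langle h_v\cdot\bar h'Z\rangle \tag{2.5}
$$
for all $e'\in\mathcal V$ and $h'\in\mathcal W$. The weak form of (1.2), including its boundary condition, is
$$
\begin{aligned}
\int_\Omega\mathcal E\cdot\nabla\times\bar\Phi\,\mathrm dx&=i\omega\int_\Omega\mu^{\rm eff}\mathcal H\cdot\bar\Phi\,\mathrm dx
&&\forall\,\Phi\in C_c^\infty(\mathbb R^3;D_H),\\
\int_\Omega\mathcal H\cdot\nabla\times\bar\Psi\,\mathrm dx&=\int_\Omega(-i\omega\varepsilon^{\rm eff}\mathcal E+J_a)\cdot\bar\Psi\,\mathrm dx
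&&\forall\,\Psi\in C_c^\infty(\Omega;D_E).
\end{aligned} \tag{2.6}
$$

**Theorem 2.3.** *Under (A1) and (A2), the cell problems are uniquely solvable. For every $J_a\in L^2(\Omega)$, system (2.6) has a unique solution $(\mathcal E,\mathcal H)\in L^2(\Omega;D_E\times D_H)$.*

**Theorem 2.4.** *Assume (A1)–(A3). Almost surely, for every bounded Lipschitz domain $\Omega$ and every $J_a\in L^\infty(\Omega)$,*
$$(E^d,H^d)\rightharpoonup(\mathcal E,\mathcal H)\quad\text{weakly in }L^1(\Omega)\text{ as }d\to0.$$
*Moreover, for all $U\in C(\bar\Omega;D_E)$ and $V\in C(\bar\Omega;D_H)$,*
$$
\begin{aligned}
\limsup_{d\to0}\Big[\int_\Omega|E^d-e_{U(x)}(x/d)|^2\,\mathrm d|A^d|&+\int_\Omega|H^d-h_{V(x)}(x/d)|^2\,\mathrm d|Z^d|\Big]\\
&\le C\big(\|\mathcal E-U\|_{L^2}^2+\|\mathcal H-V\|_{L^2}^2\big).
\end{aligned} \tag{2.7}
$$
*If $|\varepsilon|$ and $|\mu|$ are bounded below by a positive constant, one may take $J_a\in L^2(\Omega)$, and the convergence is weak in $L^2$.*

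**Proposition 2.5.** *Suppose that the restrictions of $(A,Z)$ to sets at distance at least $L$ are independent, for some $L<\infty$. Then (A3) holds, and $D_E=D_H=\mathbb C^3$.*

## 3. Proofs of Theorem 2.2 and Theorem 2.3

*Proof of Theorem 2.2.* By (P1) and the local bounds of Section 1.1, $X^d$ is a Hilbert space for the norm
$$\|E\|^2=\int_\Omega|z^d|^{-1}|\nabla\times E|^2\,\mathrm dx+\int_\Omega|E|^2\,\mathrm d|A^d|.$$
Eliminating $H^d$ gives
$$
\int_\Omega(z^d)^{-1}\nabla\times E^d\cdot\nabla\times\bar\Psi\,\mathrm dx+\int_\Omega E^d\cdot\bar\Psi\,\mathrm dA^d=-\int_\Omega J_a\cdot\bar\Psi\,\mathrm dx. \tag{3.1}
$$
The form on the left is bounded. Since $z^{-1}=\bar z/|z|^2$, it is coercive after multiplication by $e^{i\theta}$. The Lax–Milgram theorem applies. ∎

*Proof of Theorem 2.3.* By (A1), the Lax–Milgram theorem solves (2.4) on the closed subspace of mean-zero fields in $\mathcal V$. The same argument gives $h_v$. The right-hand sides of (2.5) depend on the test fields only through their means, so the tensors are well defined.

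Write $A^{\rm eff}=-i\omega\varepsilon^{\rm eff}$ and $Z^{\rm eff}=-i\omega\mu^{\rm eff}$. Then (A1) and (A2) give
$$
\operatorname{Re}\big(e^{i\theta}A^{\rm eff}u\cdot\bar u\big)\ge\gamma\|e_u\|_{\mathsf E}^2\ge c|u|^2,\qquad
\operatorname{Re}\big(e^{i\theta}\,\overline{Z^{\rm eff}v\cdot\bar v}\big)\ge c|v|^2. \tag{3.2}
$$

Let $\mathcal L=P_H\nabla\times$. Let $X^0$ consist of the fields $\mathcal E\in L^2(\Omega;D_E)$ whose extension by zero satisfies $\mathcal L\mathcal E\in L^2(\mathbb R^3)$. The set $C_c^\infty(\Omega;D_E)$ is dense in $X^0$ for the graph norm. Indeed, $\mathcal L$ has first order and constant coefficients, so one can apply a partition of unity, translate the boundary pieces into $\Omega$, and mollify.

The first equation in (2.6) says that $\mathcal E\in X^0$ and $\mathcal L\mathcal E=-Z^{\rm eff}\mathcal H$. By density, the second is then equivalent to
$$
\int_\Omega\big[(Z^{\rm eff})^{-1}\mathcal L\mathcal E\cdot\overline{\mathcal L\Psi}+A^{\rm eff}\mathcal E\cdot\bar\Psi\big]\,\mathrm dx=-\int_\Omega J_a\cdot\bar\Psi\,\mathrm dx\qquad\forall\,\Psi\in X^0. \tag{3.3}
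$$
By (3.2), this form is coercive after multiplication by $e^{i\theta}$. ∎

## 4. Prerequisites and proof of Theorem 2.4

The proof uses only countably many stationary fields, chosen independently of $\Omega$ and $J_a$. We fix a realization for which Theorem A.1 and Lemma A.2 apply to all of them and to the products that occur below. Constants may depend on this realization, but not on small $d$.

### 4.1. An a priori estimate

**Proposition 4.1.** *For small $d$,*
$$\int_\Omega|E^d|^2\,\mathrm d|A^d|+\int_\Omega|H^d|^2\,\mathrm d|Z^d|\le C.$$
*Along any sequence $d\to0$, the fields are equi-integrable in $\Omega$.*

*Proof.* Take $\Psi=E^d$ in (3.1). This gives
$$
\int_\Omega|E^d|^2\,\mathrm dA^d+\int_\Omega|H^d|^2\,\mathrm d\bar Z^d=-\int_\Omega J_a\cdot\bar E^d\,\mathrm dx. \tag{4.1}
$$
By (A1) and Cauchy–Schwarz, the energy is at most $\gamma^{-2}\int_\Omega|J_a|^2/|a^d|\,\mathrm dx$. This is bounded by (A2) and Theorem A.1.

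For measurable $G\subset\Omega$ we obtain $\int_G|E^d|\le C(\int_G|a^d|^{-1})^{1/2}$, and $|a^d|^{-1}$ is equi-integrable. The argument for $H^d$ is the same. ∎

We next construct cutoffs whose gradients are compatible with this estimate.

**Lemma 4.2.** *There are real stationary curl-free fields $p_1,p_2,p_3$ with*
$$\mathbb Ep_i=b_i,\qquad |p_i|\le C\min(1,|az|^{1/2}).$$

*Proof.* The function $f(y)=\mathbb E\,T(0,y)$ is 1-Lipschitz, and $f(Ry)/R\to\mathfrak t(y)$ locally uniformly. Let $\psi$ be a smooth, compactly supported probability density, and let $\psi_R=R^{-3}\psi(\cdot/R)$. The field
$$p_R(y)=\int\psi_R(y-x)\nabla_yT(x,y)\,\mathrm dx$$
is stationary. Since $|\nabla_yT|\le n(y)$, we have $|p_R|\le n$ and $|\nabla\times p_R|\le C/R$. Also,
$$\mathbb Ep_R=\int\psi_R\nabla f\longrightarrow\int\psi\,\nabla\mathfrak t .$$
A weak limit point in $L^2(\mathbb P)$ is therefore curl-free, is bounded by $n$, and has mean $\int\psi\,\nabla\mathfrak t$.

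These means span $\mathbb R^3$ as $\psi$ varies. Otherwise $v\cdot\nabla\mathfrak t=0$ for some $v\ne0$, and then $\mathfrak t(v)=\mathfrak t(0)=0$, contrary to (A3). Suitable linear combinations give the $p_i$. ∎

Define $\Lambda:\mathbb R^3\to\mathbb R^3$ by $\nabla\Lambda_i=p_i$ and $\Lambda(0)=0$. By Theorem A.1 and Arzelà–Ascoli, $d\Lambda(x/d)\to x$ locally uniformly. For real $\eta\in C_c^\infty(\mathbb R^3)$, set $\eta_d(x)=\eta(d\Lambda(x/d))$. Then $\eta_d\to\eta$ uniformly on $\bar\Omega$, and
$$
\nabla\eta_d=\sum_i(\partial_i\eta)_d\,p_i^d,\qquad |\nabla\eta_d|\le C|a^dz^d|^{1/2}. \tag{4.2}
$$
If $\eta$ is supported in $\Omega$, then $\eta_d|_\Omega$ has compact support in $\Omega$ for small $d$. In that case we extend it by zero.

### 4.2. Two-scale convergence

Take any sequence $d\to0$. By Lemma A.2, a subsequence has two-scale limits $e\in L^2(\Omega;\mathsf E)$ and $h\in L^2(\Omega;\mathsf H)$. For each test field $f\in\mathsf E$ in our countable list,
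$$
\int_\Omega\eta_d\,E^d\cdot\bar f^d\,\mathrm d|A^d|\longrightarrow\int_\Omega\eta(x)\,\langle e(x)\cdot\bar f\,|A|\rangle\,\mathrm dx. \tag{4.3}
$$
Multiplying $f$ by a phase gives the same statement with $A$ or $\bar A$ in place of $|A|$. If $\mathbb E(|w|^2/|a|)<\infty$, we may take $f=w/|a|$ in the bulk and $f=0$ on $\Sigma$. This gives
$$
\int_\Omega\eta_d\,E^d\cdot\bar w^d\,\mathrm dx\longrightarrow\int_\Omega\eta(x)\,\mathbb E[e(x)\cdot\bar w]\,\mathrm dx. \tag{4.4}
$$
Corresponding statements hold for $H^d$. Taking $w$ constant and using Proposition 4.1, we find
$$E^d\rightharpoonup\mathcal E:=\mathbb Ee,\qquad H^d\rightharpoonup\mathcal H:=\mathbb Eh\qquad\text{weakly in }L^1(\Omega).$$

The next proposition identifies the limit on the sheets. We prove it in Section 4.4.

**Proposition 4.3.** *There is a countable family of pairs $(j,N)\in\mathsf E\times\mathsf H$ with the following properties.*

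*(i) Almost surely, every compactly supported admissible field satisfies*
$$\int\Psi\cdot j\,\mathrm d|A|=\int(\nabla\times\Psi)\cdot N\,\mathrm dy. \tag{4.5}$$

*(ii) If $e\in\mathsf E$ and $\langle e\cdot j\,|A|\rangle=0$ for all pairs in the family, then $e\in\mathcal V$.*

**Lemma 4.4.** *For almost every $x$, we have $e(x)\in\mathcal V$ and $h(x)\in\mathcal W$.*

*Proof.* Let $\eta\in C_c^\infty(\Omega)$. By (P2), we may apply the rescaled identity (4.5) to $\eta_dE^d$. Using (2.1), we obtain
$$
\int_\Omega\eta_dE^d\cdot j^d\,\mathrm d|A^d|=d\int_\Omega\big(-\eta_dz^dH^d+\nabla\eta_d\times E^d\big)\cdot N^d\,\mathrm dx.
$$
The right-hand side is $O(d)$, by (4.2), Proposition 4.1 and $N\in\mathsf H$. Thus $\langle e(x)\cdot j\,|A|\rangle=0$ for almost every $x$ and all pairs. Hence $e(x)\in\mathcal V$.

For the magnetic field, let $\hat\Phi$ be one of the elementary fields (A.3). Test (2.2) with $d\,\eta_d\hat\Phi^d$:
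$$
\int_\Omega\eta_dH^d\cdot(\nabla\times\hat\Phi)^d\,\mathrm dx
=d\int_\Omega\eta_dE^d\cdot\hat\Phi^d\,\mathrm dA^d+d\int_\Omega\big[\eta_dJ_a\cdot\hat\Phi^d-H^d\cdot(\nabla\eta_d\times\hat\Phi^d)\big]\,\mathrm dx.
$$
The right-hand side is again $O(d)$. Therefore $\mathbb E[h(x)\cdot\nabla\times\hat\Phi]=0$. By (A.2), this reads
$$\mathbb E\Big[1_{G}\,1_{\{|A|(\operatorname{supp}\Phi_k)\le l\}}\int h(x)\cdot\nabla\times\Phi_k\,\mathrm dy\Big]=0.$$
Varying $G$, $l$ and $k$ shows that $h(x)$ is almost surely curl-free. ∎

### 4.3. Derivation of the homogenized system

**Lemma 4.5.** *If $e\in\mathcal V$ and $h\in\mathcal W$, then*
$$\mathbb E\det(p_i,e,h)=\det(b_i,\mathbb Ee,\mathbb Eh).$$

*Proof.* By multilinearity we may take $e$ and $h$ real. Write $p=p_i$. We use only the following facts:

- all three fields are curl-free, and $p$ is bounded;
- $e$ and $h$ are in $L^1(\mathbb P)$ and are almost surely locally square integrable;
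- $|p||e||h|\in L^1(\mathbb P)$.

The last fact follows from Lemma 4.2 and Cauchy–Schwarz.

We claim that $\mathbb E\det(p,e-\mathbb Ee,h)=0$. Choose a realization for which Theorem A.1 applies to these fields and to this determinant, and a sequence $d\to0$. On the unit ball $B_1$, write $e^d-\mathbb Ee=\nabla\phi_d$, with $\phi_d$ of mean zero. The gradients converge weakly to zero in $L^1$, so $\phi_d\to0$ in $L^1(B_1)$.

Let $\phi_{d,\delta}$ be the truncation of $\phi_d$ to $[-\delta,\delta]$. Take $\eta\in C_c^\infty(B_1)$ with integral one. The field $h^d\times p^d$ is square integrable and divergence-free, so
$$
\Big|\int\eta\det(p^d,\nabla\ph_{d,\delta},h^d)\Big|
=\Big|\int\phi_{d,\delta}\det(p^d,\nabla\eta,h^d)\Big|\le C\delta .
$$
Removing the truncation changes the integrand on the left only on $\{|\phi_d|>\delta\}$. The measure of this set tends to zero, and $\det(p,e-\mathbb Ee,h)^d$ is equi-integrable. Thus $|\mathbb E\det(p,e-\mathbb Ee,h)|\le C\delta$ for every $\delta>0$, which proves the claim.

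Applying the claim once more, to the triple $(p,h,\mathbb Ee)$, replaces $h$ by its mean. ∎

**Proposition 4.6.** *The two-scale limits satisfy*
$$
\int_\Omega\mathcal H\cdot(\nabla\eta\times\overline{\mathbb Ee'})\,\mathrm dx
=\int_\Omega\eta\,\big[\langle e(x)\cdot\bar e'A\rangle+J_a\cdot\overline{\mathbb Ee'}\big]\,\mathrm dx \tag{4.6}
$$
*for all $e'\in\mathcal V$ and $\eta\in C_c^\infty(\Omega)$, and*
$$
\int_\Omega\mathcal E\cdot(\nabla\eta\times\overline{\mathbb Eh'})\,\mathrm dx
=-\int_\Omega\eta\,\langle h(x)\cdot\bar h'Z\rangle\,\mathrm dx \tag{4.7}
$$
*for all $h'\in\mathcal W$ and $\eta\in C_c^\infty(\mathbb R^3)$.*

*Proof.* Both identities are continuous in the test field. It suffices to use countable dense subsets of $\mathcal V$ and $\mathcal W$, and real $\eta$.

By (P2), $\Psi=\eta_d(e')^d$ belongs to $X^d$. Since $e'$ is curl-free, (4.2) gives
$$\nabla\times\Psi=\sum_i(\partial_i\eta)_d\,(p_i\times e')^d.$$
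Furthermore,
$$\mathbb E\big(|p_i\times e'|^2/|z|\big)\le C\,\mathbb E(|a||e'|^2)<\infty.$$
The magnetic version of (4.4) therefore applies, and the left-hand side of (2.2) tends to
$$\sum_i\int_\Omega\partial_i\eta\;\mathbb E\big[h(x)\cdot(p_i\times\bar e')\big]\,\mathrm dx.$$
By Lemmas 4.4 and 4.5, this equals the left-hand side of (4.6). The right-hand side of (2.2) converges by (4.3) and Theorem A.1.

For (4.7), put $\Phi=\eta_d(h')^d\in H(\operatorname{curl};\Omega)$. Since $E^d\in H_0(\operatorname{curl};\Omega)$, equation (2.1) gives
$$\int_\Omega E^d\cdot\nabla\times\bar\Phi\,\mathrm dx=-\int_\Omega H^d\cdot\bar\Phi\,\mathrm dZ^d.$$
Pass to the limit in the same way, using $\mathbb E(|p_i\times h'|^2/|a|)<\infty$. ∎

### 4.4. Proof of Proposition 4.3

A *loop* is a compactly supported pair $(j,N)\in L^2(|A|)\times L^2(|Z|)$ that satisfies (4.5) for every admissible field. We use two kinds.

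1. *Bulk loops.* Take $N=\Phi_k$, from the dense family in Appendix A. Set $j=(\nabla\times\Phi_k)/|a|$ in the bulk and $j=0$ on $\Sigma$.
2. *Sheet loops.* Take $K,B,N$ from Lemma 2.1. Set $j=K/|\sigma|$ on $S$, $j=0$ on $\Sigma\setminus S$, and $j=-B/|a|$ in the bulk.

Their energies are finite by the local conditions in Section 1.1.

For the sheet loops, let $S$ run through the enumerated patches. Take $F(y')=F_k(y'/r)$, where $(F_k)$ is a fixed countable $C^1$-dense family of test fields on the unit disc. We obtain countably many loops, each measurable in $\xi$.

Suppose that $e\in L^2_{\rm loc}(|A|)$ satisfies $\int e\cdot j\,\mathrm d|A|=0$ for all of them. The bulk loops show that $e$ is curl-free. The sheet loops then give (2.3) for the chosen $F$. Mollification and dominated convergence extend this to every $F$. Hence $e$ is admissible.

We now make the loops stationary. For a given loop and $l\in\mathbb N$, let $G_l$ be the event on which its support lies in the ball $B_l$ and
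$$\int|j|^2\,\mathrm d|A|+\int|N|^2\,\mathrm d|Z|\le l.$$
These events increase to $\Xi$. Multiply the loop by $1_{G\cap G_l}$, where $G$ belongs to a countable algebra $\mathcal G$ generating $\mathcal F$. Then form the superpositions $\hat j$ and $\hat N$ of Lemma A.3. By (A.1), they belong to $\mathsf E$ and $\mathsf H$.

A loop for $\tau_x\xi$, translated by $x$, is a loop for $\xi$. If $\Psi$ has compact support, only $x$ in a bounded set contribute to (4.5), and the energies of these loops are bounded by $l$. Fubini's theorem gives (4.5) for $(\hat j,\hat N)$. This proves (i).

By (A.2),
$$\langle e\cdot\hat j\,|A|\rangle=\mathbb E\Big[1_{G\cap G_l}\int e\cdot j\,\mathrm d|A|\Big].$$
If this vanishes for every $G$ and $l$, then $\int e\cdot j\,\mathrm d|A|=0$ almost surely. There are only countably many loops, so $e\in\mathcal V$. This proves (ii). ∎

### 4.5. The cell problem and proof of Theorem 2.4

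Take $\mathbb Ee'=0$ in (4.6). By separability, $e(x)$ solves (2.4) with $u=\mathcal E(x)$ for almost every $x$. Thus $e(x)=e_{\mathcal E(x)}$. Similarly, (4.7) gives $h(x)=h_{\mathcal H(x)}$.

By (2.5), identities (4.6) and (4.7) now become (2.6). Theorem 2.3 determines the limit uniquely, so the whole family converges.

It remains to prove (2.7). Define
$$
Q_d(E,H)=\int_\Omega|E|^2\,\mathrm dA^d+\int_\Omega|H|^2\,\mathrm d\bar Z^d,\qquad
Q_0(e,h)=\int_\Omega\big[\langle|e|^2A\rangle+\langle|h|^2\bar Z\rangle\big]\,\mathrm dx.
$$
Use (4.1), the weak convergence of $E^d$, and (3.3) with $\Psi=\mathcal E$. They give
$$Q_d(E^d,H^d)\longrightarrow-\int_\Omega J_a\cdot\bar{\mathcal E}\,\mathrm dx=Q_0(e,h).$$

The fields $e_{U(x)}(x/d)$ and $h_{V(x)}(x/d)$ are finite sums of stationary fields with continuous coefficients. When we expand the squares, the mixed terms converge by Lemma A.2 and the remaining terms by Theorem A.1. Hence
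$$
Q_d\big(E^d-e_U(x/d),\,H^d-h_V(x/d)\big)\longrightarrow Q_0\big(e_{\mathcal E-U},h_{\mathcal H-V}\big).
$$
The limit has modulus at most $C(\|\mathcal E-U\|_{L^2}^2+\|\mathcal H-V\|_{L^2}^2)$. Assumption (A1) now yields (2.7).

Finally, suppose that $|\varepsilon|$ and $|\mu|$ are bounded below. Then (4.1) bounds the energy, and therefore the squared $L^2$ norms of both fields, by $C\|J_a\|_{L^2}^2$. Approximating $J_a$ by bounded sources proves the last assertion. ∎

### 4.6. Proof of Proposition 2.5

Fix $\delta\in(0,1)$. Call a unit lattice cube *bad* if its open 4-neighborhood meets $\{|\varepsilon\mu|<\delta^2\}$ in positive volume, or has $(|A|+|Z|)$-mass greater than $1/\delta$. By the local conditions, the probability $q$ of this event tends to zero with $\delta$.

By the finite range of dependence, any $k$ given cubes are all bad with probability at most $q^{\beta k}$, where $\beta=\beta(L)>0$. A *chain* is a sequence of distinct cubes in which consecutive cubes touch. At most $26^k$ chains of length $k$ start at a given cube. For small $\delta$, therefore,
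$$
\mathbb P(\text{one of these chains has at least }k/2\text{ bad cubes})\le52^kq^{\beta k/2}\le2^{-k}. \tag{4.8}
$$

*Finite speed.* Let $\mathcal N$ be the closed essential support of $\{|\varepsilon\mu|<\delta^2\}$, and set $n=\delta\min(1,\operatorname{dist}(\cdot,\mathcal N))$. Then $n=\delta$ on the 1-neighborhood of every good cube.

For large $R$, a path from the origin to distance $R$ meets every cube of some chain of length $k=\lfloor R/2\rfloor$. It has length at least one in the 1-neighborhood of each of these cubes, and these neighborhoods have bounded overlap. By (4.8), $T(0,Rv)\ge c\delta R$ with probability tending to one, for every unit vector $v$. This proves (A3).

*Finite tensors.* Let $\mathcal O$ be the union of the balls $B(x,2)$ for which $(|A|+|Z|)(B(x,1))>1/\delta$. Every cube meeting $\mathcal O$ is bad. Let $\Delta$ be the supremum of the diameters of the components of $\mathcal O$ that meet $B_2$. By (4.8), $\Delta$ has exponential tails.

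For $x\in\mathcal O$, let $m(x)$ be the barycenter of its component. Set $m(x)=x$ elsewhere. Given $u\in\mathbb R^3$, put $\phi=\varrho*(u\cdot m)$, where $\varrho$ is a radial mollifier supported in $B_1$. Since $m(x)-x$ is stationary and integrable, $\nabla\phi$ is stationary with mean $u$.

If $(|A|+|Z|)(B_1)>1/\delta$, then $B_2\subset\mathcal O$ and $\phi$ is constant on $B_1$. Otherwise we use $|\nabla\phi|\le C|u|(1+\Delta)$ on $B_1$. In both cases,
$$\int_{B_1}|\nabla\phi|^2\,\mathrm d(|A|+|Z|)\le C\delta^{-1}|u|^2(1+\Delta)^2.$$
The expectation is finite. Thus the smooth field $\nabla\phi$ defines an element of $\mathcal V$ and of $\mathcal W$, each with mean $u$. ∎

## 5. Conclusion and discussion

Under (A1)–(A3), heavy upper tails cannot produce a nonlocal or a random limit. They cannot produce artificial magnetism either. If $\mu$ is constant, then $h_v=v$ and $\mu^{\rm eff}=\mu$. Estimate (2.7) then shows that $H^d\to\mathcal H$ strongly in $L^2$, whatever the size of the conductivities.

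As an example, consider a homogeneous lossy host containing a Poisson process of randomly oriented discs of bounded radius. Give the discs independent, identically distributed nonzero conductivities with phases allowed by (A1). By Proposition 2.5, this medium homogenizes to an ordinary Maxwell system for every intensity of the process and every law of $|\sigma|$.

The projections in (1.2) are needed in general. Take constant $\varepsilon$ and $\mu$, and a random stack of horizontal planes with $\sigma$ constant on each plane. Here $\tau_y$ depends only on $y_3$, so every field in $\mathcal V$ has a constant horizontal part. If $\langle|\sigma|\,\mathrm do\rangle<\infty$, then
$$\varepsilon^{\rm eff}=\varepsilon I-\frac{\langle\sigma\,\mathrm do\rangle}{i\omega}\operatorname{diag}(1,1,0),$$
which is the random counterpart of the formula in [1]. Otherwise $D_E=\mathbb Cb_3$, and the limit equation is
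$$-(\partial_1^2+\partial_2^2)\mathcal E_3-\omega^2\varepsilon\mu\,\mathcal E_3=i\omega\mu\,(J_a)_3.$$

The theorem gives no rate of convergence. It does not cover a lossless dielectric host at a real frequency. We also do not know how far (A3) can be weakened. Perfect conductors at the microscale are excluded for a structural reason: they support static currents, so the magnetic conclusion of Lemma 4.4 fails. For their periodic theory, see [18].

## Appendix A. Two-scale convergence: A few results

A stationary field has the form $f(\tau_y\xi)$. For a locally finite stationary measure $m\ge0$, the set function $G\mapsto\langle1_Gm\rangle$ is its Palm measure on $\Xi$. It is σ-finite, since it gives mass at most $l$ to $\{m(B_2)\le l\}$. Thus $\mathsf E$ and $\mathsf H$ are separable.

We use the following forms of the ergodic theorem; see [4, Chapter 7] and [8].

**Theorem A.1.** *If $f$ is stationary and $\mathbb E|f|<\infty$, then almost surely $f^d\rightharpoonup\mathbb Ef$ weakly in $L^1_{\rm loc}$. In particular, $f^d$ is equi-integrable on bounded sets along any sequence $d\to0$.*

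*If $\lambda$ is a stationary complex measure with $\langle|\lambda|\rangle<\infty$, then almost surely*
$$\int_\Omega\eta\,\mathrm d\lambda^d\to\langle\lambda\rangle\int_\Omega\eta\,\mathrm dx$$
*for every bounded Lipschitz domain $\Omega$ and every $\eta\in C(\bar\Omega)$.*

The next lemma is the compactness argument of [8]. It does not require $m$ to have finite intensity.

**Lemma A.2.** *Let $(m,\mathsf K)$ be $(|A|,\mathsf E)$ or $(|Z|,\mathsf H)$, and let $\mathcal D\subset\mathsf K$ be countable and dense. Almost surely, every sequence $u^d$ bounded in $L^2(\Omega,m^d)$, with $d\to0$, has a subsequence and a limit $u\in L^2(\Omega;\mathsf K)$ such that*
$$\int_\Omega\eta\,u^d\cdot\bar f^d\,\mathrm dm^d\to\int_\Omega\eta(x)\,\langle u(x)\cdot\bar f\,m\rangle\,\mathrm dx$$
*for all $f\in\mathcal D$ and $\eta\in C(\bar\Omega)$.*

*Proof.* Apply Theorem A.1 to the measures $f\cdot\bar f'm$ with $f,f'\in\mathcal D$. For every finite sum $\Theta=\sum\eta_kf_k$, the norm of $\sum\eta_kf_k^d$ in $L^2(\Omega,m^d)$ tends to $\|\Theta\|_{L^2(\Omega;\mathsf K)}$. A diagonal argument makes the pairings with $u^d$ converge for all such sums. Their limits are bounded by $C\|\Theta\|$. The sums are dense, so the Riesz theorem gives $u$. ∎

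**Lemma A.3.** *Let $\Phi_\xi$ be a random field supported in a fixed ball $B_l$. Then*
$$\hat\Phi(\xi,y)=\int\Phi_{\tau_x\xi}(y-x)\,\mathrm dx$$
*is stationary. For a stationary measure $m\ge0$ and a stationary field $f$,*
$$\langle|\hat\Phi|^2m\rangle\le|B_l|\;\mathbb E\int|\Phi|^2\,\mathrm dm, \tag{A.1}$$
$$\langle f\cdot\hat\Phi\,m\rangle=\mathbb E\int f\cdot\Phi\,\mathrm dm, \tag{A.2}$$
*the latter whenever $\mathbb E\int|f||\Phi|\,\mathrm dm<\infty$.*

*Proof.* On the left of (A.2), replace $y$ by $y+x$ and $\tau_x\xi$ by $\xi$. Integration in $x$ then contributes the volume of the unit cube. For (A.1), first apply Cauchy–Schwarz in $x$ and then make the same substitution. ∎

Finally, fix a countable dense family of real fields $\Phi_k\in C_c^\infty(\mathbb R^3)$. The *elementary fields* are the superpositions $\hat\Phi$ of
$$\Phi=1_G\,1_{\{|A|(\operatorname{supp}\Phi_k)\le l\}}\,\Phi_k,\qquad G\in\mathcal G,\quad k,l\in\mathbb N. \tag{A.3}$$
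They are smooth and bounded, with bounded curl. By (A.1), $\langle|\hat\Phi|^2|A|\rangle<\infty$.

## Appendix B. General singular measures

Replace the area measure by an arbitrary stationary Radon measure $m$, carried by a stationary set $\Sigma$ of zero volume. Replace the tangential projection by any stationary field $P$ of real orthogonal projections on $\Sigma$. Assume that $A=a\,\mathrm dy+\sigma m$ is locally finite, and retain the conditions on the bulk coefficients.

Traces need no longer exist. We call a field admissible if it is locally an $L^2(|A|)$-limit of smooth fields whose curls converge in $L^2$. Here a smooth field $\Psi$ takes the values $P\Psi$ on $\Sigma$. We let $X^d$ be the closure of $C_c^\infty(\Omega)$ in the norm of Section 3.

**Theorem B.1.** *With these definitions, Theorems 2.2–2.4 and Proposition 2.5 remain valid.*

*Proof.* Property (P1) is immediate, and (P2) follows by mollification. The only remaining use of the geometry was in Proposition 4.3.

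Let $\Gamma\subset\mathsf E\times\mathsf H$ be the closed span of the pairs $(\hat\Phi,-\nabla\times\hat\Phi/|z|)$, with $\hat\Phi$ elementary. Choose a countable dense subset of its annihilator for the bilinear pairing
$$\langle e\cdot j\,|A|\rangle+\langle w\cdot N\,|Z|\rangle .$$
By (A.2), each chosen pair $(j,N)$ satisfies (4.5) almost surely for all $\Phi_k$. By approximation, it does so for all compactly supported admissible fields. This is (i).

If $\langle e\cdot j\,|A|\rangle=0$ for all chosen pairs, then $(e,0)\in\Gamma$. Along a subsequence, smooth fields therefore converge almost surely to $e$ in $L^2_{\rm loc}(|A|)$, and their curls tend to zero in $L^2_{\rm loc}$. Thus $e\in\mathcal V$, which is (ii). ∎

For general measures, $\mathcal V$ cannot be replaced by the closure of smooth gradients. Let $\varepsilon$ and $\sigma$ be constant. Let $m$ be the length measure on a randomly shifted unit square array of lines parallel to $b_3$, with $P=b_3\otimes b_3$. There are smooth functions $\chi_k$ that equal one on the lines and tend to zero in $H^1_{\rm loc}$. The fields $u-u_3\chi_kb_3$ show that the field equal to $u$ in the bulk and to zero on the lines belongs to $\mathcal V$. It solves (2.4), so $\varepsilon^{\rm eff}=\varepsilon I$. A cell problem over smooth potentials would instead add the term $-\sigma\,b_3\otimes b_3/(i\omega)$.

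## References

[1] M. Maier, D. Margetis, A. Mellet, Homogenization of time-harmonic Maxwell's equations in nonhomogeneous plasmonic structures, *J. Comput. Appl. Math.* 377 (2020).

[2] Y. Amirat, V. V. Shelukhin, Homogenization of time harmonic Maxwell equations: the effect of interfacial currents, *Math. Methods Appl. Sci.* 40 (2017).

[3] N. Wellander, G. Kristensson, Homogenization of the Maxwell equations at fixed frequency, *SIAM J. Appl. Math.* 64 (2003).

[4] V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

[5] G. Barbatis, I. G. Stratis, A. N. Yannacopoulos, Homogenization of random elliptic systems with an application to Maxwell's equations, arXiv:1405.1858.

[6] S. Neukamm, M. Varga, M. Waurick, Two-scale homogenization of abstract linear time-dependent PDEs, arXiv:1905.02945.

[7] J. Fotso Tachago, H. Nnang, Stochastic-periodic homogenization of Maxwell's equations with nonlinear and periodic conductivity, arXiv:2312.15981.

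[8] V. V. Zhikov, A. L. Piatnitski, Homogenization of random singular structures and random measures, *Izv. Math.* 70 (2006).

[9] K. Cherednichenko, S. D'Onofrio, Operator-norm homogenisation estimates for the system of Maxwell equations on periodic singular structures, *Calc. Var. Partial Differential Equations* 61 (2022).

[10] G. Bouchitté, C. Bourel, D. Felbacq, Homogenization near resonances and artificial magnetism in three dimensional dielectric metamaterials, *Arch. Ration. Mech. Anal.* 225 (2017).

[11] B. Schweizer, D. Wiedemann, Maxwell's equations with thin wires in critical scaling, arXiv:2611.18446.

[12] A. Faggionato, Random walks and exclusion processes among random conductances on random infinite clusters: homogenization and hydrodynamic limit, *Electron. J. Probab.* 13 (2008).

[13] S. Neukamm, M. Schäffner, A. Schlömerkemper, Stochastic homogenization of nonconvex discrete energies with degenerate growth, *SIAM J. Math. Anal.* 49 (2017).

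[14] D. Gérard-Varet, A. Girodroux-Lavigne, Homogenization of stiff inclusions through network approximation, *Netw. Heterog. Media* 17 (2022).

[15] F. Murat, L. Tartar, H-convergence, in *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser, 1997.

[16] P. R. Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, *J. Funct. Anal.* 12 (1973).

[17] A. Krishnan, Variational formula for the time constant of first-passage percolation, *Comm. Pure Appl. Math.* 69 (2016).

[18] B. Schweizer, M. Urban, Effective Maxwell's equations in general periodic microstructures, *Appl. Anal.* 97 (2018).
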